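\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\bd}{\aleph_0\text{-bd}}
\newcommand{\V}{{\rm V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}

\newcommand{\startproof}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Supercompact cardinals without Magidor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

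\begin{document}

\begin{abstract}
Garti and Hayut proved that an $\omega$-limit of supercompact cardinals need not be a Magidor cardinal. We give a short proof, in which the required colorings are added directly by one iteration and no square sequence is used. This iteration eliminates all Magidor cardinals and preserves all supercompact cardinals, so it also answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The known upper bound on large cardinals comes from combinatorics. Erd\H{o}s and Hajnal \cite{EH} showed that every infinite cardinal $\lambda$ carries a function $f:[\lambda]^\omega\rightarrow\lambda$ which attains all colors on every subset of size $\lambda$. Kunen \cite{Ku} deduced that there is no non-trivial elementary embedding of $\V$ into $\V$. His argument spares the axiom I1, which asks only for an embedding of $\V_{\lambda+1}$ into itself. Magidor noticed that such a function on the \emph{bounded} countable sets would refute I1 as well (see \cite[Question 24.1]{Ka}). This led Garti and Hayut \cite{GH} to the following notion, in which $[A]^{\bd}$ denotes the family of countably infinite subsets of $A$ that are bounded in $\lambda$.

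\begin{definition}
\label{defmag} Magidor cardinals. \newline
A cardinal $\lambda>\cf(\lambda)=\omega$ is Magidor iff for every $f:[\lambda]^{\bd}\rightarrow\lambda$ there is $A\in[\lambda]^\lambda$ such that $f``[A]^{\bd}\neq\lambda$.
\end{definition}

The main theorem of \cite{GH} is the consistency of a non-Magidor $\omega$-limit of supercompact cardinals (Theorem 2.6, \emph{Quilshon and supercompact cardinals}; we follow the numbering of the journal version). It is accompanied by a model with a $1$-extendible cardinal and no Magidor cardinal at all (Corollary 2.4), which is based on \cite{CS}. Question 3.7 there asks whether the last conclusion is compatible with a supercompact cardinal, or with a class of them. We shall obtain both results, and a positive answer to both parts of the question, from a single forcing. The separate theorem of \cite{GH} about limits of I1 cardinals is not treated here.

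The original proof has several layers. Magidority is reduced to colorings with fewer than $\lambda$ colors. These are obtained from a reflection principle called quilshon, which is in turn derived from a partial global square. The squares are added, after Laver's preparation, by a product of $\omega$ many class iterations. As far as we know this is the only proof so far, and the same forcing is used in \cite{GH2}.

We force the coloring itself, by initial segments. One coloring serves many cofinalities simultaneously, so it yields all $\lambda$ colors at once. The cofinalities served at each stage are selected by a simple rule (Definition \ref{defT}), which makes the plain union of conditions a master condition. Thus the reduction of the number of colors, the squares and the infinite product disappear, and Laver's preparation is replaced by the assumption of GCH.

Several ingredients are borrowed. Our rich colorings are a variant of the quilshon, and Lemma \ref{lemrich} follows the idea of \cite[Theorem 2.2]{GH}. The strategy in Lemma \ref{lemQ} imitates the usual one for Jensen's square forcing, which also appears in \cite{GH}. Related colorings with two colors, which witness the failure of Friedman's property, are studied in the presence of large cardinals by Jakob \cite{Ja}. The lifting method is Silver's. Choosing an embedding with $\jmath(\kappa)$ minimal, and adapting an iteration to local large cardinal strength, are familiar devices; see \cite{AS}, \cite{AC} and \cite{BF2}.

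We write $\Reg$ for the class of regular uncountable cardinals. In forcing, $p\leq q$ means that $q$ is the stronger condition. A forcing notion is $(\rho+1)$-strategically closed iff Even has a strategy for always having a move in the following game: the players build an increasing sequence $\langle p_i:0<i\leq\rho\rangle$, Odd moving at odd stages and Even at even stages, limits included. Such a forcing adds no $\rho$-sequences of ground model sets. Silver's criterion says that an elementary $\jmath:N\rightarrow M$ lifts to $\jmath:N[G]\rightarrow M[H]$ whenever $G$ is $\bP$-generic over $N$, $H$ is $\jmath(\bP)$-generic over $M$ and $\jmath``G\subseteq H$. We also use the two general facts below. For the first, and for the other forcing background, see \cite{Cu}.

\begin{fact}
\label{easton} Easton iterations. \newline
Assume GCH. Let $\bP_\gamma$ be an Easton support iteration, where $\gamma$ is an ordinal or the class of ordinals. Suppose it is non-trivial only at stages $\delta\in\Reg$, where the iterand is forced to be a subset of ${}^{<\delta}\delta$ which is $(\rho+1)$-strategically closed for every regular $\rho<\delta$.
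\begin{enumerate}
\item[$(\aleph)$] For $\beta<\gamma$, the quotient $\bP_\gamma/G_\beta$ is equivalent to the Easton iteration of the remaining iterands. It is $(\rho+1)$-strategically closed for every regular $\rho<\beta$.
\item[$(\beth)$] For regular $\rho<\gamma$, the forcing $\bP_{\rho+1}$ has a dense subset of size at most $\rho$.
\item[$(\gimel)$] $\bP_\gamma$ preserves ZFC, GCH and all cofinalities.
\end{enumerate}
\end{fact}

\begin{fact}
\label{gch} Forcing GCH. \newline
GCH can be forced while preserving all supercompact cardinals \cite{Me}. It can also be forced while preserving all $1$-extendible cardinals \cite[Section 2]{BF1}.
\end{fact}

\section{Combinatorial properties of rich colorings}

We begin with the objects to be forced.

\begin{definition}
\label{defrich} Rich colorings. \newline
Let $T\subseteq\Reg$. A function $p$ from an ordinal $\alpha$ into the ordinals is $T$-rich iff for every $\eta\leq\alpha$ with $\cf(\eta)\in T$ and every $\xi<\cf(\eta)$, the set
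$$\{\beta<\eta:\cf(\beta)=\omega,\ p(\beta)=\xi\}$$
is stationary in $\eta$.
\end{definition}

\begin{lemma}
\label{lemrich} Richness and non-Magidority. \newline
Assume that $\lambda>\cf(\lambda)=\omega$, that $T\subseteq\Reg\cap\lambda$ is unbounded in $\lambda$, and that $c$ is a $T$-rich function on $\lambda$. Then $\lambda$ is not Magidor.
\end{lemma}

\startproof
For $x\in[\lambda]^{\bd}$ let $f(x)=c(\sup x)$ if this value is below $\lambda$, and $f(x)=0$ otherwise. Given $A\in[\lambda]^\lambda$ and $\xi<\lambda$, pick $\theta\in T$ above $\xi$ and let $\eta$ be the supremum of the first $\theta$ elements of $A$. Then $\cf(\eta)=\theta$, so $\eta<\lambda$. The limit points of $A$ below $\eta$ form a club, so one of them, say $\beta$, has cofinality $\omega$ and color $\xi$. Any countable cofinal $x\subseteq A\cap\beta$ satisfies $f(x)=\xi$.
\qedref{lemrich}

For $\gamma\in\Reg$ and $T\subseteq\Reg\cap\gamma$, let $\bQ(\gamma,T)$ be the set of $T$-rich functions $p:\alpha\rightarrow\gamma$ with $\alpha<\gamma$, ordered by end-extension. Any color below $\gamma$ may be appended to a condition. If the union of a chain of conditions has length $\alpha<\gamma$, its richness needs checking only at $\eta=\alpha$. In particular:
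\begin{itemize}
\item[$(*)$] The union of a chain of conditions is a condition if the chain has a largest member, or if the length $\alpha$ of the union satisfies $\alpha<\gamma$ and $\cf(\alpha)\notin T$.
\end{itemize}

\begin{lemma}
\label{lemQ} Adding a rich coloring. \newline
Let $\bQ=\bQ(\gamma,T)$. Assume that for every $\rho\in\Reg\cap\gamma$ there is a $T$-rich function from $\rho$ into $\rho$.
\begin{enumerate}
\item[$(\aleph)$] $\bQ$ is $(\rho+1)$-strategically closed for every regular $\rho<\gamma$. Hence it adds no sequences of length less than $\gamma$.
\item[$(\beth)$] The union $c$ of the generic filter is a $(T\cup\{\gamma\})$-rich function from $\gamma$ into $\gamma$.
\end{enumerate}
\end{lemma}

\startproof
For $\rho=\omega$, part $(\aleph)$ follows from $(*)$. Otherwise fix a $T$-rich $h:\rho\rightarrow\rho$. At an even stage $i$, let $q_i$ be the union of the previous moves and let $\alpha_i<\gamma$ be its length. Even plays $q_i{}^\frown\langle h(i)\rangle$, or just $q_i$ if $i=\rho$.

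We must see that $q_i$ is a condition when $i$ is a limit. The map $k\mapsto\alpha_k$, defined on the even stages below $i$, is increasing, continuous and cofinal in $\alpha_i$. So $\cf(\alpha_i)=\cf(i)$. If $\cf(i)\in T$ and $\xi<\cf(i)$, this map carries the stationary set $\{k<i:\cf(k)=\omega,\ h(k)=\xi\}$ to a stationary subset of $\alpha_i$. The points of the image have cofinality $\omega$ and $q_i$-color $\xi$, as required.

For $(\beth)$, note first that $c$ is not in the ground model, because every condition has two incompatible extensions. By $(\aleph)$, the length of $c$ must be $\gamma$. Richness at each $\eta<\gamma$ is inherited from the conditions, since $\eta$ gains no new subsets.

Finally, let $\xi<\gamma$ and let $p_0$ force that $\dot C$ is a club of $\gamma$. Choose $p_{n+1}\geq p_n$ and $\beta_n$ such that $\dom(p_n)\leq\beta_n<\dom(p_{n+1})$ and $p_{n+1}\Vdash\beta_n\in\dot C$. The union of the $p_n$ is a condition, whose length $\beta=\sup_n\beta_n$ has cofinality $\omega$. Appending $\xi$ to it forces $\beta\in\dot C$ and $c(\beta)=\xi$.
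\qedref{lemQ}

\section{Rich colorings and supercompact cardinals}

Assume GCH throughout this section, up to Corollary \ref{cor}. We shall force with $\bQ(\gamma,T_\gamma)$ at every $\gamma\in\Reg$. Lemma \ref{lemrich} asks for large sets $T_\gamma$, whereas a master condition obtained from $(*)$ needs an interval of cofinalities to be missing. The next definition meets both demands.

\begin{definition}
\label{defT} The sets $T_\gamma$.
\begin{enumerate}
\item[$(\aleph)$] A cardinal $\delta\in\Reg$ \emph{expires at} $\rho$ iff $\rho$ is the least regular cardinal $\geq\delta$ for which $\delta$ is not $\rho$-supercompact.
\item[$(\beth)$] For $\rho\in\Reg$, let $d(\rho)$ be the least $\delta$ which expires at $\rho$. If there is none, let $d(\rho)=\rho^+$.
\item[$(\gimel)$] For $\gamma\in\Reg$, let $T_\gamma$ be the set of all $\theta\in\Reg\cap\gamma$ such that $d(\theta)\leq d(\rho)$ for every regular $\rho\in(\theta,\gamma)$.
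\end{enumerate}
\end{definition}

These notions are always computed in the ground model. Two properties hold regardless of what the function $d$ is:
\begin{enumerate}
\item[$(a)$] If $\rho<\gamma$ are in $\Reg$ then $T_\gamma\cap\rho\subseteq T_\rho$.
\item[$(b)$] If $\lambda$ is a singular cardinal then $T_{\lambda^+}$ is an unbounded subset of $\lambda$.
\end{enumerate}
The first is immediate. For the second, given $\xi<\lambda$, take $\theta\in\Reg\cap(\xi,\lambda)$ with the least value of $d$. The particular choice of $d$ matters for the following lemma.

\begin{lemma}
\label{lemj} An embedding with a gap. \newline
Let $\kappa$ be supercompact and let $\mu\geq\kappa$ be regular. There is $\jmath:\V\rightarrow M$ with $\crit(\jmath)=\kappa$, $\jmath(\kappa)>\mu^+$ and ${}^{\mu^+}M\subseteq M$, such that:
\begin{enumerate}
\item[$(\aleph)$] $T^M_\gamma=T_\gamma$ for every $\gamma\in\Reg$ with $\gamma\leq\mu$.
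\item[$(\beth)$] $T^M_\gamma\cap[\kappa,\mu]=\emptyset$ for every $M$-regular $\gamma\geq\jmath(\kappa)$.
\end{enumerate}
\end{lemma}

\startproof
Among the ultrapowers by normal fine measures on $\mathcal{P}_\kappa(\mu^+)$, choose $\jmath:\V\rightarrow M$ with $\jmath(\kappa)$ minimal. Then $\kappa$ is not $\mu^+$-supercompact in $M$. Indeed, a witness $W\in M$ would be a normal fine measure in $\V$. The model $M$ would compute $\jmath_W(\kappa)$ correctly, and this ordinal would lie below the $M$-inaccessible cardinal $\jmath(\kappa)$.

For regular $\delta\leq\rho\leq\mu$, all measures on $\mathcal{P}_\delta(\rho)$ belong to $\mathcal{H}(\mu^{++})\subseteq M$. So $\V$ and $M$ agree on whether $\delta$ is $\rho$-supercompact. Hence $d^M$ agrees with $d$ up to and including $\mu$, which gives $(\aleph)$. It also follows that in $M$ the cardinal $\kappa$ expires at $\mu^+$, so $d^M(\mu^+)\leq\kappa$.

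Let $\theta\in[\kappa,\mu]$ be regular. In $\V$, the cardinal $\kappa$ never expires. No $\delta<\kappa$ expires at $\theta$ either, for then in $M$ it would expire at $\theta$ by agreement, and at $\jmath(\theta)>\theta$ by elementarity. Therefore $d^M(\theta)=d(\theta)>\kappa\geq d^M(\mu^+)$. As $\theta<\mu^+<\jmath(\kappa)$, part $(\beth)$ follows.
\qedref{lemj}

Let $\bP$ be the Easton support class iteration which forces with $\bQ_\gamma=\bQ(\gamma,T_\gamma)$, as defined in $\V[G_\gamma]$, at every stage $\gamma\in\Reg$. Let $c_\gamma$ be the generic function added at this stage.

We check by induction that Lemma \ref{lemQ} applies at every stage $\gamma$. By the induction hypothesis, Fact \ref{easton} applies to $\bP_\gamma$, so cofinalities are unchanged in $\V[G_\gamma]$. For $\rho\in\Reg\cap\gamma$, the function $c_\rho:\rho\rightarrow\rho$ is $(T_\rho\cup\{\rho\})$-rich in $\V[G_{\rho+1}]$. It stays so in $\V[G_\gamma]$, where there are no further $\rho$-sequences. By $(a)$ it is $T_\gamma$-rich, which is what Lemma \ref{lemQ} requires. Consequently Fact \ref{easton} applies to $\bP$, and each $c_\gamma$ is $T_\gamma$-rich in the final model.

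\begin{theorem}
\label{main} Supercompactness and no Magidor cardinals. \newline
Assume GCH, and let $G\subseteq\bP$ be generic. Then $\V[G]$ is a model of ZFC and GCH with the same cofinalities as $\V$, in which:
\begin{enumerate}
\item[$(\aleph)$] There are no Magidor cardinals.
\item[$(\beth)$] Every supercompact cardinal of $\V$ is supercompact.
\end{enumerate}
\end{theorem}

\startproof
If $\lambda>\cf(\lambda)=\omega$ then $c_{\lambda^+}\rest\lambda$ is $T_{\lambda^+}$-rich. So $(\aleph)$ follows from $(b)$ and Lemma \ref{lemrich}.

For $(\beth)$, let $\kappa$ be supercompact in $\V$ and let $\nu\geq\kappa$ be regular. We show that $\kappa$ is $\nu$-supercompact in $\V[G]$. Set $\mu=\nu^+$ and take $\jmath:\V\rightarrow M$ from Lemma \ref{lemj}. By part $(\aleph)$ of that lemma and the closure of $M$, the iteration $\jmath(\bP_\kappa)$ begins with $\bP_{\mu+1}$. Let $H$ be generic over $\V[G_{\mu+1}]$ for the rest of $\jmath(\bP_\kappa)$, and let $N=M[G_{\mu+1}][H]$. Since $\jmath$ fixes every condition of $\bP_\kappa$, it lifts to $\jmath:\V[G_\kappa]\rightarrow N$.

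Let $\bR\in\V[G_\kappa]$ be the part of the iteration over $[\kappa,\mu]$. Fix a dense subset of $\bR$ of size at most $\mu$, and let $K$ be its intersection with the $\bR$-generic filter given by $G$. Then $\jmath``K\in N$, because $M$ contains the restriction of $\jmath$ to any set of $\mu$ names.

Any $X\subseteq K$ of size less than $\kappa$ has an upper bound in $K$. Indeed, $\bR$ adds no sequences of length less than $\kappa$. So $X\in\V[G_\kappa]$, and densely many conditions extend or contradict each member of $X$. A member of $K$ with this property extends all of $X$. The set $\jmath``K$ inherits this directedness, and keeps it in $N$ and its extensions by $\jmath(\bR)$, since these add no $\mu$-sequences to $M[G_{\mu+1}]$.

Working in $N$, we define an upper bound $m\in\jmath(\bR)$ of $\jmath``K$. Its support is the union of the supports of the conditions $\jmath(p)$ for $p\in K$. This is a union of at most $\mu$ Easton sets lying above $\mu$, so it is an Easton set. At a coordinate $\gamma\geq\jmath(\kappa)$ in the support, let $m(\gamma)$ name
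$$\bigcup\{\jmath(p)(\gamma):p\in K\}.$$
Suppose inductively that $m\rest\gamma$ extends every $\jmath(p)\rest\gamma$. Then it forces that the functions $\jmath(p)(\gamma)$ form a chain of size at most $\mu<\gamma$, in which any fewer than $\kappa$ members have an upper bound. So either the chain has a largest member, or the length of its union is below $\gamma$ and has cofinality in $[\kappa,\mu]$. This interval misses $T^M_\gamma$. By $(*)$, the union is a condition in either case.

Let $H'\subseteq\jmath(\bR)$ be generic over $\V[G_{\mu+1}][H]$ with $m\in H'$. Silver's criterion gives $\jmath:\V[G_{\mu+1}]\rightarrow N[H']$. Hence
$$U=\{X\in\V[G_{\mu+1}]:X\subseteq\mathcal{P}_\kappa(\nu),\ \jmath``\nu\in\jmath(X)\}$$
is a normal fine measure with respect to $\V[G_{\mu+1}]$.

The forcing which adds $H\ast H'$ is $(\mu+1)$-strategically closed in $M[G_{\mu+1}]$. As $\bP_{\mu+1}$ is $\mu^+$-cc, this model is closed under $\mu$-sequences in $\V[G_{\mu+1}]$, so the same strategy works there. In $\V[G_{\mu+1}]$ the set $\mathcal{P}_\kappa(\nu)$ has just $\mu$ subsets, and therefore $U\in\V[G_{\mu+1}]$. The rest of $\bP$ adds no $\mu$-sequences, so $U$ witnesses the $\nu$-supercompactness of $\kappa$ in $\V[G]$.
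\qedref{main}

The same forcing recovers the other consistency result of \cite{GH} mentioned in the introduction. Recall that $\kappa$ is $1$-extendible iff there is an elementary $\jmath:\mathcal{H}(\kappa^+)\rightarrow\mathcal{H}(\lambda^+)$ with $\crit(\jmath)=\kappa$ and $\jmath(\kappa)=\lambda$.

\begin{claim}
\label{oneext} Preserving $1$-extendibility. \newline
If $\kappa$ is $1$-extendible then some condition in $\bP$ forces that it remains so.
\end{claim}

\startproof
Let $\jmath$ and $\lambda$ be as above. Both $\kappa$ and $\lambda$ are inaccessible. The definitions of $\bP_\kappa,T_\kappa$ over $\V_\kappa$ are those of $\bP_\lambda,T_\lambda$ over $\V_\lambda$. So $\jmath$ lifts to a map from $\mathcal{H}(\kappa^+)[G_\kappa]$ into $\mathcal{H}(\lambda^+)[G_\lambda]$, which sends $\bQ_\kappa$ to $\bQ_\lambda$ and fixes each member of $\bQ_\kappa$.

We saw that $c_\kappa$ is $T_\lambda$-rich, so $c_\kappa\in\bQ_\lambda$. Force below the condition whose $\lambda$-th coordinate names $c_\kappa$. Then $\jmath$ lifts again, to a map from $\mathcal{H}(\kappa^+)[G_{\kappa+1}]$ into $\mathcal{H}(\lambda^+)[G_{\lambda+1}]$. By Fact \ref{easton} and the use of nice names, these two models are $\mathcal{H}(\kappa^+)$ and $\mathcal{H}(\lambda^+)$ of $\V[G]$.
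\qedref{oneext}

\begin{corollary}
\label{cor} The consistency results.
\begin{enumerate}
\item[$(\aleph)$] Relative to infinitely many supercompact cardinals, it is consistent that an $\omega$-limit of supercompact cardinals is not Magidor.
\item[$(\beth)$] If a supercompact cardinal is consistent, then it is consistent with the non-existence of Magidor cardinals. The same holds for a proper class of supercompact cardinals.
\item[$(\gimel)$] Relative to a $1$-extendible cardinal, the non-existence of Magidor cardinals is consistent with a $1$-extendible cardinal, and also with a proper class of measurable cardinals.
\end{enumerate}
\end{corollary}

\startproof
Force GCH by Fact \ref{gch}, and then apply Theorem \ref{main} and Claim \ref{oneext}. For the last assertion pass to $\V_\kappa$ of the extension. A $1$-extendible $\kappa$ is an inaccessible limit of measurable cardinals \cite[Proposition 23.1]{Ka}, and $\V_\kappa$ computes Magidority correctly.
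\qedref{cor}

\section{Open problems}

Lemma \ref{lemj} depends on our freedom to choose an embedding for which $\kappa$ expires below $\jmath(\kappa)$ in the target model. This freedom is not available when one must preserve extendibility, and we do not know the answer to the following:

\begin{question}
Is it consistent that there is an extendible cardinal and no Magidor cardinal?
\end{question}

For the same reason, our argument says nothing about the question of \cite{GH} whether a limit of super huge cardinals can fail to be Magidor.

\begin{thebibliography}{99}

\bibitem{AC}
A.~W. Apter and J.~Cummings, \emph{An $L$-like model containing very large cardinals}, Arch. Math. Logic \textbf{47} (2008), 65--78.

\bibitem{AS}
A.~W. Apter and S.~Shelah, \emph{On the strong equality between supercompactness and strong compactness}, Trans. Amer. Math. Soc. \textbf{349} (1997), 103--128.

\bibitem{BF1}
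A.~D. Brooke-Taylor and S.-D. Friedman, \emph{Large cardinals and gap-1 morasses}, Ann. Pure Appl. Logic \textbf{159} (2009), 71--99.

\bibitem{BF2}
A.~D. Brooke-Taylor and S.-D. Friedman, \emph{Subcompact cardinals, squares, and stationary reflection}, Israel J. Math. \textbf{197} (2013), 453--473.

\bibitem{Cu}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, Dordrecht, 2010, 775--883.

\bibitem{CS}
J.~Cummings and E.~Schimmerling, \emph{Indexed squares}, Israel J. Math. \textbf{131} (2002), 61--99.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{On a problem of B. J\'onsson}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{14} (1966), 19--23.

\bibitem{GH}
S.~Garti and Y.~Hayut, \emph{Magidor cardinals}, J. Math. Soc. Japan \textbf{70} (2018), 1--23; arXiv:1508.04903.

\bibitem{GH2}
S.~Garti and Y.~Hayut, \emph{The first omitting cardinal for Magidority}, Math. Log. Q. \textbf{65} (2019), 95--104.

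\bibitem{Ja}
H.~Jakob, \emph{On Friedman's property}, arXiv:2411.01478.

\bibitem{Ka}
A.~Kanamori, \emph{The higher infinite}, second ed., Springer, Berlin, 2003.

\bibitem{Ku}
K.~Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J. Symbolic Logic \textbf{36} (1971), 407--413.

\bibitem{Me}
T.~K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. \textbf{223} (1976), 61--91.

\end{thebibliography}

\end{document}
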